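\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{{\rm tr}\,}
\newcommand{\str}{{\rm str}\,}
\newcommand{\Str}{{\rm Str}\,}
\newcommand{\res}{{\rm res}\,}
\newcommand{\sres}{{\rm sres}\,}
\newcommand{\ov}{\overline}
\newcommand{\cH}{{\cal H}}
\newcommand{\bl}{\bullet}
\begin{document}

\title{$N=4$ Hierarchies on the Affine Algebras\\ $gl(2m)$ and $sl(2m+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct $N=4$ supersymmetric integrable hierarchies whose Poisson structure is the superaffinization of $gl(2m)$ or $sl(2m+1)$, for every $m$. The Lax operators are written directly in terms of the affine superfields. They give $m$ towers of local hamiltonians in involution, invariant under four local supersymmetries, and a generic flow is dispersive in all the fields. For $gl(2)$ we recover the NLS-mKdV hierarchy of Ivanov, Krivonos and Toppan. From $sl(3)$ on, the hierarchies cannot be obtained from $N=4$ KdV by any Sugawara construction. We also prove that they are complete: a generic second flow has no other even $N=4$ invariant local conserved quantity of dimension at least three.
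\end{abstract}

\section{Introduction}

Bosonic integrable hierarchies in $1+1$ dimensions are organized by affine Lie algebras, which supply both the Poisson bracket and the Lax operator. For extended supersymmetry the picture is much less complete. Toppan \cite{T} proposed to take as Poisson bracket the superaffinization of a Lie algebra with a quaternionic structure, and to look there for $N=4$ invariant hamiltonians in involution. The example treated in \cite{T,IKT1} is $sl(2)\oplus u(1)=gl(2)$. Its integrability is inherited, through a Sugawara map, from the $N=4$ KdV hierarchy \cite{DI} on the small $N=4$ superconformal algebra (SCA). Two problems were left open: the algebras of higher rank, and a systematic way of finding their Lax operators.

The closest later work is \cite{IKT2}, where an $N=4$ hierarchy on $sl(3)$ was found. Its hamiltonians are again those of $N=4$ KdV, composed with a Sugawara map. As we shall see, such hamiltonians give dispersion to at most four bosonic currents, however large the algebra is.

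Several other constructions should be recalled. The $N=2$ vector and matrix NLS hierarchies \cite{BKS1} were related in \cite{BKS2} to cosets of superaffine algebras, $sl(2m+1)$ among them, and it was noticed that the number of superfields leaves room for a hidden $N=4$ supersymmetry. For the $(1,1)$ vector hierarchy, which is related to $N=4$ KdV, such a symmetry is exhibited in \cite{BS}. An $N=4$ matrix KP hierarchy was proposed in \cite{DGS}, with reductions in which the supersymmetry acts nonlocally. The Drinfeld-Sokolov method in $N=1$ superspace \cite{IK,DG} starts from a loop superalgebra. It makes one supersymmetry manifest, while further odd flows are in general nonlocal \cite{MM}.

In this paper we solve both problems for the two series $gl(2m)$ and $sl(2m+1)$, which are the entries of type $A$ in the list of quaternionic algebras \cite{SSTV,J}. The result is stated in Section 4 and proved in Sections 5--7.

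Our proof of involution combines two known ideas: quasideterminants of Adler type operators \cite{DKV}, and the factorization of the super Gelfand-Dickey bracket (see \cite{ST}). What is new is the particular product which we take as Lax operator, and the proof that it has three more supersymmetries than it displays.

\section{Superaffine Algebras and Pseudodifferential Operators}

Let ${\cal G}$ be $gl(2m)$ or $sl(2m+1)$ over ${\mathbb C}$, with the trace form. Let $\Psi$ be a fermionic ${\cal G}$-valued $N=1$ superfield, and $D^2=\partial$. Both $\Psi$ and $D$ have dimension $\frac12$. We identify superfields with their lowest components and denote by ${\cal A}$ the algebra of polynomials in the entries of $\Psi$ and their $D$-derivatives.

A local functional is an integral $\int dx\,f$ with $f\in{\cal A}$, taken modulo $\partial{\cal A}$. Its dimension is that of $f$. We put $\int dx\,d\theta\,f=\int dx\,Df$.

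The superaffine bracket is conveniently described by its flows. Put $\nabla=D+\Psi$. If $K$ is an even superspace functional, with $\delta K=\int dx\,d\theta\,\tr(\delta\Psi\,X)$ and $X$ valued in ${\cal G}$, then
\begin{equation}\label{pb}
\partial_K\nabla=[\nabla,X],\qquad \{K,K'\}=\partial_KK'.
\end{equation}
We have $\nabla^2=\partial+J$, where $J=D\Psi+\Psi^2$, and
\begin{equation}\label{n1}
D\Psi=J-\Psi^2,\qquad DJ=\partial\Psi+[J,\Psi].
\end{equation}
In the variables $(\Psi,J)$ the bracket splits \cite{KT}. The $\Psi$ are free fermions with metric given by the trace form, the $J$ are ordinary affine currents, and the two sets commute. Moreover $D$ is a derivation of the bracket.

For a matrix pseudodifferential operator $P=\sum_ju_jD^j$ we denote by $P_+$ the part with $j\ge0$, and we set $\sres P=u_{-1}$ and $\Str P=\int dx\,d\theta\,\tr\sres P$. Then $\Str PQ=(-1)^{|P||Q|}\,\Str QP$ \cite{MR}. Two further facts will be used.

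A) Let ${\cal D}$ be $D$ plus an odd matrix, and let $R$ be an odd operator. Then $({\cal D}R)_+={\cal D}R_++\sres R$ and $(R{\cal D})_+=R_+{\cal D}+\sres R$. Hence
\begin{equation}\label{key}
-[{\cal D},\sres R]=({\cal D}R)_+{\cal D}-{\cal D}(R{\cal D})_+ .
\end{equation}

B) Let $c$ be an odd scalar. The substitution $D\to D+c$, at fixed coefficients $u_j$, is an automorphism of the ring of operators. It preserves residues, because $\sres(D+c)^j=\delta_{j,-1}$.

\section{The $N=4$ Structure of $gl(2m)$ and $sl(2m+1)$}

We divide $\Psi$ into $m$ layers. For $r=1,\dots,m$ let $\Psi^{(r)}$ be obtained by deleting the first $2r-2$ rows and columns. Call its size $n+2$, renumber its indices from $1$, and write
\begin{equation}
\Psi^{(r)}=\begin{pmatrix}\Psi_{11}&F&\rho_1\\ \ov F&\Psi_{22}&\rho_2\\ \ov\rho_1&\ov\rho_2&\Psi^{(r+1)}\end{pmatrix}.
\end{equation}
The rows $\rho_1,\rho_2$ form a $2\times n$ matrix $\rho$, and the columns $\ov\rho_1,\ov\rho_2$ an $n\times2$ matrix $\ov\rho$. The layer index is usually omitted.

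Let ${\cal Z}$ be the space of diagonal matrices in ${\cal G}$ whose entries number $2r-1$ and $2r$ coincide for every $r$. It has dimension $m$ and the trace form is nondegenerate on it. Choose any basis with $\tr\zeta_r\zeta_s=-\frac12\delta_{rs}$. For the layer $r$ put $\varphi=\tr\zeta_r\Psi$ and
\begin{gather}
a=\tfrac12(\Psi_{11}+\Psi_{22})+\varphi,\qquad b=\tfrac12(\Psi_{11}+\Psi_{22})-\varphi,\label{ab}\\
H=a-\Psi_{22}=\Psi_{11}-b,\qquad \ov H=b-\Psi_{22}=\Psi_{11}-a,\qquad
\Xi=\begin{pmatrix}\ov H&F\\ \ov F&-H\end{pmatrix}.\nonumber
\end{gather}
The entries of $\Xi,\rho,\ov\rho$ of all the layers are linear coordinates on ${\cal G}$. In these coordinates the trace form is $2\sum_r(\tr\rho\ov\rho-\det\Xi)$.

For $\gamma\in SL(2)$ define an orthogonal map $M_\gamma$ of ${\cal G}$ by
\begin{equation}
\Xi\to\Xi\gamma^{-1},\qquad\rho\to\gamma\rho,\qquad\ov\rho\to\ov\rho\gamma^{-1}
\end{equation}
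in every layer. It turns ${\cal G}$ into a sum of doublets, so $M_\gamma$ and $M_\gamma^{-1}$ are linear in the entries of $\gamma$. This is the complexified quaternionic structure of \cite{SSTV,J}. For completeness we derive the supersymmetry associated with it.

Let $\sigma_\gamma$ be the automorphism of ${\cal A}$ which commutes with $\partial$, sends $\Psi$ to $M_\gamma\Psi$ and fixes $J$. It preserves the bracket. Hence $D_\gamma=\sigma_\gamma D\sigma_\gamma^{-1}$ is a derivation of the bracket with $D_\gamma^2=\partial$. By (\ref{n1}),
\begin{equation}\label{n4}
D_\gamma\Psi=M_\gamma^{-1}\big(J-(M_\gamma\Psi)^2\big),\qquad
D_\gamma J=\partial M_\gamma\Psi+[J,M_\gamma\Psi].
\end{equation}
We claim that $D_\gamma$ is linear in $\gamma$. The only term in question is $M_\gamma^{-1}(M_\gamma\Psi)^2$, which is the gradient of $\frac13\tr(M_\gamma\Psi)^3$. Now
\[
\tr\Psi^3=\sum_r\Big(\tr\Xi^3+3\,\tr\Xi\rho\ov\rho+3a\,\tr\rho\ov\rho+3\,\tr\Psi^{(r+1)}\ov\rho\rho\Big).
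\]
The first term belongs to $\Lambda^3({\mathbb C}^2\oplus{\mathbb C}^2)$, which is a sum of two doublets. The second goes into $3\,\tr\Xi\rho\ov\rho\gamma^{-1}$. Each of the last two is a linear coordinate times an invariant. This proves the claim.

We can thus extend $D_\gamma$ linearly to all $2\times2$ matrices, and we obtain the $N=4$ supersymmetry algebra
\begin{equation}
D_\gamma^2=(\det\gamma)\,\partial .
\end{equation}

We shall need some invariants of $\sigma_\gamma$. The first is $J^{(r)}=D\Psi^{(r)}+(\Psi^{(r)})^2$, which differs from a block of $J$ by blocks of the matrices $\ov\rho\rho$ of the preceding layers. The others are $Da$ and $Db$. Indeed each of them has the form $\tr\zeta J-\tr\zeta\Psi^2$ with $\zeta\in{\cal Z}$, and $\tr\zeta\Psi^2$ is a combination of diagonal entries of the matrices $\ov\rho\rho$.

\section{The $N=4$ Hierarchies}

Fix a layer. Put $\nabla_1=D+\Psi^{(r)}$. Let $\nabla_2$ be obtained by deleting its first row and column, and let $\nabla_3=D+\Psi^{(r+1)}$. With $e_1,e_2$ the basis vectors of index $1,2$, set
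\[
A=D+a,\qquad B=D+b,\qquad G_i=e_i^T\nabla_i^{-1}e_i=D^{-1}+\dots\quad(i=1,2).
\]
The Lax operator and the hamiltonians of the layer are
\begin{equation}\label{lax}
L=A\,G_1^{-1}B\,G_2=\partial+\dots,\qquad \cH^{(r)}_k=\frac1k\,\Str L^k\quad(k\ge1).
\end{equation}
Each $\cH_k^{(r)}$ is an even local functional of dimension $k+1$. We denote its flow by $\partial_k^{(r)}$.

\medskip\noindent{\bf Theorem.} {\it
\begin{itemize}
\item[i)] All the $\cH_k^{(r)}$ are in involution. The operator of the layer $r$ satisfies $\partial_k^{(r)}L=[(L^k)_+-\varepsilon_k,L]$ for some $\varepsilon_k\in{\cal A}$.
\item[ii)] All the $\cH_k^{(r)}$ are invariant under the $N=4$ supersymmetry (\ref{n4}).
\item[iii)] The linear part of $\partial_k^{(r)}$ is $\partial^k$ on the fields $\ov H,F,\rho$ of the layer $r$, is $-(-\partial)^k$ on its fields $H,\ov F,\ov\rho$, and vanishes on the other layers. In particular the flows are linearly independent.
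\item[iv)] If $n\ge1$ and $k\ge2$, then $\cH_k^{(r)}$ is not the image of a hamiltonian of the small $N=4$ SCA under any dimension preserving, differential polynomial Sugawara map.
\item[v)] Let $\partial_t=\sum_rc_r\partial_2^{(r)}$, with $c_r\ne0$ and $c_r\ne\pm c_s$ for $r\neq s$. Every even $N=4$ invariant local conserved quantity of $\partial_t$ of dimension $k+1\ge3$ is a linear combination of $\cH_k^{(1)},\dots,\cH_k^{(m)}$.
\end{itemize}}

Before the proof let us display the first hamiltonians. By B) we may subtract $\Psi_{22}$ from $a$, from $b$ and from the diagonal of $\Psi^{(r)}$. We do so for the rest of this section, so that $a=H$ and $b=\ov H$.

Put ${\bf F}=(F,\rho_1)$ and $\ov{\bf F}=(\ov F,\ov\rho_1)^T$. Then
\[
G_1^{-1}=D+H+\ov H-{\bf F}\nabla_2^{-1}\ov{\bf F},\qquad G_2^{-1}=D-\rho_2\nabla_3^{-1}\ov\rho_2 .
\]
The operators $\ov\Phi=A{\bf F}+{\bf F}\nabla_2$ and $\Phi=\ov{\bf F}B+\nabla_2\ov{\bf F}$ have order zero, so they are a row and a column of superfields. Multiplying out we get
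\begin{gather*}
L=\big(D^3+{\cal J}D+\Gamma-\ov\Phi\nabla_2^{-1}\Phi\big)\big(D-\rho_2\nabla_3^{-1}\ov\rho_2\big)^{-1},\\
{\cal J}=DH+D\ov H+H\ov H+{\bf F}\ov{\bf F},\qquad
\Gamma=\partial\ov H+\ov H\,DH+\ov\Phi\,\ov{\bf F}+{\bf F}\ov{\bf F}\,\ov H .
\end{gather*}
If $L=\partial+\sum_{j\ge0}u_jD^{-j}$, the first two densities are $u_1$ and $u_3+u_0u_1$. With $\nu_j=\rho_2(\nabla_3^j\ov\rho_2)$ they give
\begin{align*}
\cH_1&=\int dx\,d\theta\,(\Gamma+\nu_1),\\
\cH_2&=\int dx\,d\theta\,\big({\cal J}\Gamma-\ov\Phi(\nabla_2\Phi)-\nu_3+2{\cal J}\nu_1-2\Gamma\nu_0-3\nu_0\nu_1\big).
\end{align*}

For ${\cal G}=gl(2)$ the $\nu_j$ are absent. Split $D=D^++D^-$ according to the weight under diagonal $\gamma$. The fields $H,F$ have weight $+1$ and $\ov H,\ov F$ have weight $-1$. From (\ref{n1}) we find
\[
D^+H=D^-\ov H=0,\qquad (D^++H)F=(D^--\ov H)\ov F=0,
\]
together with $\Phi=D^+\ov F$, $\ov\Phi=D^-F$ and $\Gamma=D^-{\cal J}$.

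Up to the sign of $x$, these are the constraints of \cite{T}, and ${\cal J},\Phi,\ov\Phi$ are its Sugawara currents. The off-diagonal $\gamma$ give its hidden supersymmetries. Moreover
\[
\cH_1=\int dx\,D^+D^-{\cal J},\qquad \cH_2=\tfrac12\int dx\,D^+D^-({\cal J}^2-2\Phi\ov\Phi),
\]
as in \cite{T}. By v) the higher hamiltonians also agree up to normalization.

\section{Integrability}

Here we prove i). Introduce the cyclic permutations of $L$,
\[
L_0=L,\quad L_1=A^{-1}L_0A,\quad L_2=G_1L_1G_1^{-1},\quad L_3=B^{-1}L_2B=G_2L_0G_2^{-1},
\]
and the odd operators
\begin{gather*}
R_a=A^{-1}L_0^k,\qquad R_b=B^{-1}L_2^k,\\
R_1=\nabla_1^{-1}e_1L_1^kG_1^{-1}e_1^T\nabla_1^{-1},\qquad
R_2=\nabla_2^{-1}e_2L_0^kG_2^{-1}e_2^T\nabla_2^{-1}.
\end{gather*}

Regard $a$, $b$ and the entries of $\Psi$ as independent for the moment. We have $\delta\cH_k=\Str(\delta L\,L^{k-1})$ and $\delta G_i=-e_i^T\nabla_i^{-1}\delta\nabla_i\nabla_i^{-1}e_i$. The graded cyclicity of $\Str$ then gives
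\begin{gather*}
\delta\cH_k=\int dx\,d\theta\,\big(\delta a\,X_a+\delta b\,X_b+\tr\delta\Psi(X_1+X_2)\big),\\
X_a=\sres R_a,\qquad X_b=\sres R_b,\qquad X_i=-\sres R_i,
\end{gather*}
where $X_1,X_2$ are completed by zeros. By B), a common shift of $a$, $b$ and the diagonal of $\Psi$ does not change $\cH_k$. Therefore
\begin{equation}\label{noether}
\tr(X_1+X_2)+X_a+X_b=0 .
\end{equation}

Consider first the auxiliary flow
\[
\partial^0\nabla=[\nabla,X_1+X_2],\qquad\partial^0A=-[A,X_a],\qquad\partial^0B=-[B,X_b].
\]
By (\ref{key}), $X_i$ moves $\nabla_i$ by $(\nabla_iR_i)_+\nabla_i-\nabla_i(R_i\nabla_i)_+$. Here $\nabla_iR_i$ has only its row $i$ nonzero, and $R_i\nabla_i$ only its column $i$. Hence $X_i$ does not move $\nabla_{i+1}$. Also $X_2$ does not move $G_1$, because $X_2e_1=0$ and $e_1^TX_2=0$. Thus (\ref{key}) gives
\begin{align*}
\partial^0A&=(L_0^k)_+A-A(L_1^k)_+, &\partial^0G_1&=(L_2^k)_+G_1-G_1(L_1^k)_+,\\
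\partial^0B&=(L_2^k)_+B-B(L_3^k)_+, &\partial^0G_2&=(L_3^k)_+G_2-G_2(L_0^k)_+ .
\end{align*}
In the product (\ref{lax}) the intermediate terms cancel, and $\partial^0L=[(L^k)_+,L]$.

Now impose (\ref{ab}). The gradient of $\cH_k$ becomes
\begin{equation}\label{grad}
X=Z+f\zeta_r,\qquad Z=X_1+X_2+\tfrac12(X_a+X_b)(e_1e_1^T+e_2e_2^T),\qquad f=X_a-X_b .
\end{equation}
By (\ref{noether}) $Z$ is traceless, so $X$ is valued in ${\cal G}$.

The term $Z$ does not move $\Psi^{(r+1)}$, nor $\tr\Psi^{(r)}$, nor the diagonal entries of $\Psi$ outside $\Psi^{(r)}$. Therefore it does not move $\tr\zeta\Psi$ for any $\zeta\in{\cal Z}$. On these fields only $f\zeta_r$ acts, and it gives $\partial_k\,\tr\zeta\Psi=\tr(\zeta\zeta_r)\,Df$.

Let $\mu$ be the common entry of $\zeta_r$ in the positions $1,2$ of the layer, and put $\varepsilon_k=\frac12(X_a+X_b)+\mu f$. Since $\tr\zeta_r^2=-\frac12$,
\[
\partial_ka=(\mu-\tfrac12)Df=-DX_a+D\varepsilon_k,\qquad
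\partial_kb=(\mu+\tfrac12)Df=-DX_b+D\varepsilon_k .
\]
The matrix $X-X_1-X_2$ is diagonal, with entries $\varepsilon_k$ in the positions $1,2$. Hence $\partial_k-\partial^0$ acts on each of $A,B,G_1,G_2$ as $[\,\cdot\,,\varepsilon_k]$. This is the Lax equation in i), and it implies $\{\cH_k^{(r)},\cH_l^{(r)}\}=0$.

Finally let $s>r$. The flow $\partial_k^{(r)}$ acts on $\Psi^{(s)}$ only through the diagonal matrix $f\zeta_r$. It fixes the field $\varphi$ of the layer $s$, because $\tr\zeta_r\zeta_s=0$. So it acts on the four factors of the Lax operator of the layer $s$ as the commutator with one and the same scalar. This gives $\{\cH_k^{(r)},\cH_l^{(s)}\}=0$.

\section{The Hidden Supersymmetries}

We turn to ii). Invariance under $D$ is manifest. The plan is to rewrite the spectral problem of $L$ as a system of ordinary differential equations, on which $\sigma_\gamma$ acts in a simple way. We then show that after a Weyl reflection in $SL(2)$ the system is again the square of a superfield system.

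In this section $\Psi$ and $J$ stand for $\Psi^{(r)}$ and $J^{(r)}$, and $\bl$ stands for the indices $3,\dots,n+2$. Let ${\cal E}$ be the ring of pseudodifferential operators in $\partial$ with coefficients in ${\cal A}$.

\subsection*{The spectral problem in components}

The equation $Lp=\lambda p$ can be written as
\begin{equation}\label{I}
\nabla_1w=e_1z,\qquad Az=\lambda p,\qquad\nabla_2v=e_2p,\qquad Bv_2=w_1 .
\end{equation}
Here $p$ and $w=(w_1,w_2,w_\bl)^T$ are even, while $z$ and $v=(v_2,v_\bl)^T$ are odd. Put $q=Ap$. Apply to each equation its own operator once more, using $\nabla_2^2=\partial+(J_{ij}-\Psi_{i1}\Psi_{1j})_{i,j\ge2}$. This gives
\begin{equation}\label{S}
\begin{aligned}
(\partial+J)w&=(\ov H,\ov F,\ov\rho_1)^Tz+\lambda p\,e_1,\\
(\partial+Da)z&=\lambda q,\\
(\partial+Db)v_2&=z-Hw_1-Fw_2-\rho_1w_\bl,\\
(\partial+J_{\bl\bl}-\ov\rho_1\rho_1)v_\bl&=\ov\rho_2p-(J_{\bl2}-\ov\rho_1F)v_2 .
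\end{aligned}
\end{equation}
The rows of index $2$ in $\nabla_2v=e_2p$ and in $\nabla_2^2v=\nabla_2(e_2p)$ determine
\begin{equation}\label{pq}
p=w_1-\ov Hv_2+\rho_2v_\bl,\qquad q=z-Fw_2-\rho_1w_\bl+\kappa v_2+\beta v_\bl,
\end{equation}
where $\kappa=J_{22}-Db-\ov FF-H\ov H$ and $\beta=J_{2\bl}-\ov F\rho_1+H\rho_2$.

With $\xi=(w,z,v)$ the system has the form $(\partial+U)\xi=\lambda\,\iota\pi\xi$. Here $\pi\xi=(p,q)^T$, and $\iota$ inserts two components in the places of $w_1$ and $z$. Since $\pi\iota=1$, the even $2\times2$ supermatrix
\[
{\cal L}=\big(\pi(\partial+U)^{-1}\iota\big)^{-1}
\]
exists over ${\cal E}$. The system is equivalent over ${\cal E}$ to
\[
\xi=\lambda(\partial+U)^{-1}\iota\,(p,q)^T,\qquad \lambda(p,q)^T={\cal L}(p,q)^T .
\]
In other words, the left ${\cal E}[\lambda]$-module with generators $\xi$ and relations (\ref{S}) is free over ${\cal E}$ with basis $p,q$, and ${\cal L}$ is the matrix of $\lambda$. The same holds after $\sigma_\gamma$ has been applied to the coefficients.

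We claim that
\begin{equation}\label{str}
\cH_k=-\frac1k\int dx\;\str\res{\cal L}^k .
\end{equation}
Consider the free module with one even generator $p$ over the operators in $D$, and let $\lambda$ act by $Pp\mapsto PLp$. The elements
\[
z=A^{-1}Lp,\qquad w=\nabla_1^{-1}e_1z,\qquad v=\nabla_2^{-1}e_2p
\]
satisfy (\ref{I}), hence (\ref{S}) and (\ref{pq}). So ${\cal L}$ is the matrix of $\lambda$ in the ${\cal E}$-basis $(p,Ap)$.

The right hand side of (\ref{str}) does not depend on the basis, and we compute it in the basis $(p,Dp)$. Write $L^k=P_0+P_1D$ with $P_0,P_1\in{\cal E}$. The matrix of $\lambda^k$ is
\[
\begin{pmatrix}P_0&P_1\\ (DP_0)-P_1\partial&P_0+(DP_1)\end{pmatrix},
\]
where $D$ acts on the coefficients. Its supertrace is $-(DP_1)$, and $\res P_1=\sres L^k$. This proves (\ref{str}).

\subsection*{Diagonal transformations}

The coefficients $J,Da,Db$ are fixed by $\sigma_\gamma$. For $\gamma={\rm diag}(\tau,\tau^{-1})$, the fields $H,F,\rho_1,\ov\rho_2$ are multiplied by $\tau$, and $\ov H,\ov F,\rho_2,\ov\rho_1$ by $\tau^{-1}$. In (\ref{S}) and (\ref{pq}) this is compensated by multiplying $z,v,q$ by $\tau$. Hence ${\cal L}$ is conjugated by a constant matrix, and $\sigma_\gamma\cH_k=\cH_k$.

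\subsection*{The Weyl reflection}

For $\omega=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ the map $\sigma_\omega$ is
\[
(\ov H,F,\ov F,H,\rho_1,\rho_2,\ov\rho_1,\ov\rho_2)\to(F,-\ov H,-H,\ov F,\rho_2,-\rho_1,\ov\rho_2,-\ov\rho_1).
\]
It fixes $\kappa$ and $\beta$. The reflected system is
\begin{equation}\label{St}
\begin{aligned}
(\partial+J)w&=(F,-H,\ov\rho_2)^Tz+\lambda p\,e_1,\\
(\partial+Da)z&=\lambda q,\\
(\partial+Db)v_2&=z-\ov Fw_1+\ov Hw_2-\rho_2w_\bl,\\
(\partial+J_{\bl\bl}-\ov\rho_2\rho_2)v_\bl&=-\ov\rho_1p-(J_{\bl2}+\ov\rho_2\ov H)v_2,
\end{aligned}
\end{equation}
where now
\[
p=w_1-Fv_2-\rho_1v_\bl,\qquad q=z+\ov Hw_2-\rho_2w_\bl+\kappa v_2+\beta v_\bl .
\]

Let ${\cal V}$ be the free ${\cal A}[\lambda]$-module generated by $w,z,v$. Put $\hat v=(0,v_2,v_\bl)^T$ and $\tilde p=\ov Hv_2-\rho_2v_\bl$. We extend $D$ to ${\cal V}$, linearly in $\lambda$ and by the graded Leibniz rule, by prescribing
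\begin{equation}\label{II}
\nabla_1w=e_2z-\lambda\hat v,\qquad Az=-\lambda\tilde p,\qquad Bv_2=w_2,\qquad\nabla_3v_\bl+\ov\rho_2v_2=w_\bl .
\end{equation}
The main point is that $\hat\partial=D^2+\lambda$ acts on ${\cal V}$ as $\partial$ does in (\ref{St}). To check it, note first that the last two equations of (\ref{II}) give
\begin{equation}\label{vh}
\nabla_1\hat v=w-p\,e_1-\tilde p\,e_2 .
\end{equation}

1) Applying $\nabla_1$ to the first equation of (\ref{II}) we get
\[
(D^2+J)w=e_2Az+(\Psi-a)e_2z-\lambda(w-p\,e_1-\tilde p\,e_2).
\]
The terms $e_2Az$ and $\lambda\tilde p\,e_2$ cancel, and $(\Psi-a)e_2=(F,-H,\ov\rho_2)^T$. This is the first line of (\ref{St}).

2) We have $B^2v_2=Bw_2=z-\lambda v_2-e_2^T(\Psi-b)w$, with $e_2^T(\Psi-b)=(\ov F,-\ov H,\rho_2)$. This is the third line.

3) Applying $\nabla_1$ to (\ref{vh}) we get
\[
(\hat\partial+J)\hat v=e_2z-\nabla_1(p\,e_1+\tilde p\,e_2).
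\]
Its rows $\bl$ read $(\hat\partial+J_{\bl\bl})v_\bl+J_{\bl2}v_2=-\ov\rho_1p-\ov\rho_2\tilde p$. This is the fourth line.

4) Since $D+\Psi_{22}=A-H$, the row $2$ of the same equation reads
\[
z-A\tilde p=(\hat\partial+J_{22})v_2+J_{2\bl}v_\bl+\ov Fp-H\tilde p .
\]
Substitute $\hat\partial v_2$ from 2). The terms $\ov Fw_1$ cancel and the right hand side becomes $q$. Hence $A^2z=-\lambda A\tilde p=\lambda q-\lambda z$, which is the second line.

It follows that $D$ commutes on ${\cal V}$ with the action of $\partial$ defined by (\ref{St}). It therefore extends to ${\cal E}\otimes_{{\cal A}[\partial]}{\cal V}$, which is the free ${\cal E}$-module with basis $p,q$ on which $\lambda$ has the matrix $\tilde{\cal L}=\sigma_\omega{\cal L}$.

Let $\epsilon$ be an odd constant, put $\delta=\epsilon D$, and write $\delta(p,q)^T=\Omega\,(p,q)^T$. Since $\delta$ commutes with $\lambda$, we obtain $\delta\tilde{\cal L}=[\Omega,\tilde{\cal L}]$. By (\ref{str}) this gives $D\sigma_\omega\cH_k=0$.

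We have shown that $D\sigma_\gamma^{-1}\cH_k=0$, that is $D_\gamma\cH_k=0$, for all diagonal and all antidiagonal $\gamma\in SL(2)$. These matrices span the $2\times2$ matrices, and $D_\gamma$ is linear in $\gamma$. This proves ii).

\section{Dispersion, Reductions and Completeness}

\subsection*{The linearized flows}

The flow of an even $N=4$ invariant functional of dimension $k+1$ commutes with all the $D_\gamma$. By parity and dimension its linear part has the form $\delta\Psi=C\partial^k\Psi$, $\delta J=C'\partial^kJ$, with constant matrices $C,C'$. The linear part of $D_\gamma\Psi$ is $M_\gamma^{-1}J$. Hence $C'=C$, and $C$ commutes with all the $M_\gamma$.

For $i=1,2$ and $j>i$ we have, to first order in the fields,
\[
(R_i)_{ij}=-D^{2k-1}\Psi_{ij}D^{-1},\qquad(R_i)_{ji}=-D^{-1}\Psi_{ji}D^{2k-1}.
\]
Thus $X_{ij}=D\partial^{k-1}\Psi_{ij}$ and $X_{ji}=D(-\partial)^{k-1}\Psi_{ji}$ to this order. The other off-diagonal entries of $X$ have no linear terms. By (\ref{pb}) this proves iii) for the off-diagonal fields of every layer. It follows for $\ov H$ and $H$, which are the doublet partners of $F$ and $\ov F$.

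The small $N=4$ SCA has four bosonic generators, and all its generators have dimension at most $2$. A hamiltonian of dimension at least $3$ is therefore at least quadratic in them, modulo total derivatives. After a Sugawara map, its part quadratic in $J$ involves only the linear parts of the four bosonic generators and their derivatives. The linearized flow of $J$ is then a matrix over ${\mathbb C}[\partial]$ of rank at most $4$. By iii) the rank for $\cH_k^{(r)}$ is $4(n+1)$, and this proves iv). For a combination of all the layers with nonzero coefficients the rank is $\dim{\cal G}$.

\subsection*{Reduction to vector NLS}

Let $\Lambda_r$ be the locus where all the entries of $\Psi$ vanish, except the row ${\bf F}=(F,\rho_1)$ and the column $\ov{\bf F}=(\ov F,\ov\rho_1)^T$ of the layer $r$. It is preserved by all the flows, as we now check.

For a layer $s\ne r$ we have $L=\partial$ on $\Lambda_r$. The four residues of Section 5 then vanish, and so does the flow.

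For the layer $r$ we have $A=B=G_2^{-1}=D$, so that $R_a=R_b$ and $R_2=R_a\,e_2e_2^T$. Formula (\ref{grad}) becomes $X=X_1+X_a\,e_1e_1^T$. This matrix is traceless, is supported in the block $\Psi^{(r)}$ and does not move $\nabla_2$. Hence it moves only ${\bf F}$ and $\ov{\bf F}$.

The reduced operator $L=\partial-D{\bf F}D^{-1}\ov{\bf F}$ is that of a super NLS hierarchy with $n+1$ components. We need only the bosonic limit of its second flow.

In this limit $J$ consists of the row $u=D{\bf F}$ and the column $\ov u=D\ov{\bf F}$, and $\partial_2J=\partial X+[J,X]$. The matrix $X$ has dimension $2$ and is covariant under $u\to\tau u$, $\ov u\to\tau^{-1}\ov u$. Its off-diagonal blocks are therefore linear, and equal to $u'$ and $-\ov u'$. The diagonal blocks of $J$ stay zero, which forces those of $X$ to be $u\ov u$ and $-\ov uu$. Thus
\begin{equation}\label{nls}
\partial_2u=u''-2(u\ov u)u,\qquad\partial_2\ov u=-\ov u''+2(u\ov u)\ov u .
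\end{equation}

\subsection*{Completeness}

We prove v) by the standard analysis of resonances (cf.\ \cite{ZS}). Let $K$ be a conserved quantity of $\partial_t$, and let $K_d$ be its part of degree $d$ in the fields.

Suppose first that the lowest part has degree $d\ge3$. It is conserved by the linearized flow, which acts on each field as $\pm c_s\partial^2$. In Fourier variables $K_d$ is given by polynomials in the wave numbers on the hyperplane $\xi_1+\dots+\xi_d=0$. The linearized flow multiplies each of them by a form $\sum_i\pm c_{s_i}\xi_i^2$. This form has rank $d\ge3$, so it does not vanish identically on a hyperplane. Hence $K_d=0$. A conserved quantity of dimension at least $3$ has no linear part, so it is determined by $K_2$.

Now let $K$ be as in v), and let $C\partial^k$ be its linearized flow. The matrix $C$ commutes with the $M_\gamma$. It also commutes with the linear part of $\partial_t$, whose eigenvalues $\pm c_r$ are distinct. So $C$ acts on the $n+1$ doublets $(\ov H,F),\rho$ of the layer $r$ through a matrix $C_r$ of size $n+1$. Its action on the dual doublets is then fixed, because the flow is hamiltonian.

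Restrict $K$ to the bosonic limit of $\Lambda_r$. We obtain a conserved quantity of (\ref{nls}) with quadratic part $\int dx\,(\partial^{k-1}u)\,C_r\ov u$. Evaluate the quartic terms of the conservation law on
\[
u=u_1e^{\xi_1x}+u_2e^{\xi_2x},\qquad\ov u=\ov u_1e^{-\xi_1x}+\ov u_2e^{-\xi_2x},
\]
where $\xi_1,\xi_2$ are independent over ${\mathbb Q}$. Then take the term constant in $x$, an operation which kills total derivatives.

The constant term of the density of $K_4$ contains each $u_i$ as often as $\ov u_i$, so it is invariant under the linearized flow. Only the variation of $K_2$ along the cubic terms of (\ref{nls}) remains. It gives
\[
(\xi_1^{k-1}-\xi_2^{k-1})\Big[(u_1\ov u_2)(u_2C_r\ov u_1)-(u_2\ov u_1)(u_1C_r\ov u_2)\Big]=0 .
\]
For $k\ge2$ this means $1\otimes C_r=C_r\otimes1$, so $C_r$ is a scalar.

By iii), $K-\sum_rC_r\cH_k^{(r)}$ has zero linearized flow, hence no quadratic part. By the first step it vanishes. The proof of the Theorem is complete.

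\section{Conclusions}

The superaffine algebras $gl(2m)$ and $sl(2m+1)$ carry $N=4$ hierarchies of their own, with the explicit Lax operators (\ref{lax}). The Poisson bracket, the hamiltonians, the flows and the four supersymmetries are all local and polynomial. The relation with $N=4$ KdV turns out to be a property of the layers with $n=0$. Already for $sl(3)$ the eight superfields are all dispersive, and the hierarchy differs from those of \cite{IKT2}.

Different layers interact only through gauge transformations. Inside a layer the $4(n+1)$ superfields are genuinely coupled: they contain the vector NLS equation and, by v), they support exactly one tower of invariant hamiltonians.

Our construction uses the corner entries of $(D+\Psi)^{-1}$ and is confined to type $A$. Whether the orthogonal, symplectic and exceptional quaternionic algebras admit $N=4$ hierarchies dispersive in all their fields is not settled here.

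\end{document}
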